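\documentclass[12pt]{amsart}
\usepackage[hmargin=1in,vmargin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{exmp}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\inc}{\operatorname{inc}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\tab}{\operatorname{tab}}
\newcommand{\prob}{\operatorname{prob}}
\newcommand{\eval}{\operatorname{Eval}}
\newcommand{\strongST}{\operatorname{strongST}}
\newcommand{\powST}{\operatorname{powST}}
\newcommand{\Hik}{\operatorname{HikSYT}}
\newcommand{\K}{\operatorname{K}}
\newcommand{\SK}{\operatorname{SK}}

\title[Strong and Powerful $P$-Tableaux]{Two Involutions for\\ Strong and Powerful $P$-Tableaux}
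\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Siegl recently introduced strong and powerful $P$-tableaux and related them to the $e$-coefficients of chromatic quasisymmetric functions of unit interval graphs. We give short proofs of his five main theorems. The largest simplification is for the coefficient of $e_{(k,2^a)}$, where we replace a case-by-case bijection by a double count. It uses two moves: swapping a ladder, and passing one letter between a word and a chain. This proof is self-contained and holds for noncommutative $P$-symmetric functions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Stanley's chromatic symmetric function \cite{Stanley} enumerates the proper colorings of a graph by the sizes of their color classes. For a graph $G$ on $[n]$, Shareshian--Wachs \cite{SW} refined it to
\begin{equation}
X_G(\bx,q)=\sum_{\kappa\text{ proper}}q^{\inv_G(\kappa)}x_{\kappa(1)}\cdots x_{\kappa(n)},
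\end{equation}
where $\inv_G(\kappa)$ counts the edges $\{i<j\}$ with $\kappa(i)>\kappa(j)$. Throughout, $P$ is a natural unit interval order on $[n]$ with incomparability graph $\inc(P)$. In this setting there is an expansion $X_{\inc(P)}(\bx,q)=\sum_{\lambda\vdash n}c^P_\lambda(q)e_\lambda(\bx)$. Hikita \cite{Hikita} expressed $c^P_\lambda(q)$ through a random standard Young tableau, and so proved the Stanley--Stembridge conjecture \cite{SS}. A recent preprint of OpenAI \cite{OpenAI} uses scattering diagrams to show that $c^P_\lambda(q)$ enumerates a set of permutations by inversions.

One would also like to read $c^P_\lambda(q)$ off from the $P$-tableaux of Gasharov \cite{Gasharov}. Hwang \cite{Hwang} and Blasiak--Eriksson--Pylyavskyy--Siegl \cite{BEPS} did so for hooks and two-column shapes. Siegl \cite{Siegl} then defined the sets $\strongST_P(\lambda)$ and $\powST_P(\lambda)$ of standard \emph{strong} and \emph{powerful} $P$-tableaux for every shape. His main results are the following five theorems \cite[Theorems 1.6--1.10]{Siegl}. The first two concern the set $\Hik(\bm,\lambda)$ of tableaux of shape $\lambda$ that have nonzero probability in Hikita's process for the order $P=P_\bm$.

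\begin{theorem}\label{thm:strong}
We have $\Hik(\bm,\lambda)\subseteq\strongST_P(\lambda)$. In particular, $c^P_\lambda(1)>0$ implies $\strongST_P(\lambda)\neq\emptyset$.
\end{theorem}

\begin{theorem}\label{thm:inv}
There are quotients $h_T(q)$ of products of $q$-integers, with $0<h_T(\tau)\leq1$ for every real $\tau\geq0$, such that
\[
\frac{c^P_\lambda(q)}{[\lambda]_q!}=\sum_{T\in\Hik(\bm,\lambda)}q^{\inv_P(T)}h_T(q).
\]
\end{theorem}

The other three are combinatorial interpretations. Here $\lambda^{gr}$ is the greedy partition of $P$, due to Matherne--Morales--Selover \cite{MMS}.

\begin{theorem}\label{thm:greedy}
Suppose $S\subseteq[n]$ contains no two consecutive integers, and the partition $\lambda'$ is obtained from $\lambda^{gr}$ by moving $k_i>0$ units from part $i$ to part $i+1$ for each $i\in S$. Then
\[
c^P_\lambda(q)=\sum_{T\in\strongST_P(\lambda)}q^{\inv_P(T)}.
\]
\end{theorem}

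\begin{theorem}\label{thm:k2}
For $\lambda=(k,2^a)\vdash n$, the set $\SK_P(\lambda)$ of standard non-slotting $P$-tableaux (Definition~\ref{def:K}) satisfies $\strongST_P(\lambda)\subseteq\SK_P(\lambda)\subseteq\powST_P(\lambda)$ and
\[
c^P_\lambda(q)=\sum_{T\in\SK_P(\lambda)}q^{\inv_P(T)}.
\]
\end{theorem}

\begin{theorem}\label{thm:path}
If $\inc(P)$ is a path, then for every $\lambda\vdash n$,
\[
c^P_\lambda(q)=\sum_{T\in\powST_P(\lambda)}q^{\inv_P(T)}.
\]
\end{theorem}

We prove all five without using any result of \cite{Siegl}. Theorem~\ref{thm:k2} has by far the longest proof there. That proof starts from the identity $m_{2^a}p_k=m_{(k,2^a)}+m_{(k+2,2^{a-1})}$ and imports expansions of both factors from \cite{BEPS,Hwang}. It then realizes the identity through four maps, whose properties take ten lemmas to check.

We use the same identity but none of these maps. The new ingredient is a set of \emph{admissible triples} that is preserved by two elementary involutions. Counting this set by each involution in turn gives a positive formula for the coefficient, and one ladder swap converts that formula into Siegl's. The same two moves also yield the imported expansions, so only textbook identities for symmetric functions are assumed. We obtain the stronger noncommutative statement \cite[Theorem 6.3]{Siegl} as well.

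For Theorem~\ref{thm:greedy}, a comparison of extremal terms replaces the induction on concatenated tableaux. For Theorems~\ref{thm:strong}, \ref{thm:inv} and \ref{thm:path} the gain is more modest. We keep Siegl's ideas and his two outside inputs, the formulas of Hikita and of Shareshian--Wachs, and we replace his inductions on tableaux and peak vectors by direct counts.

Sections 2 and 3 set up the two moves and the tableaux. Sections 4--7 treat Hikita tableaux, the greedy partition, the shape $(k,2^a)$, and the path, in parallel with the same sections of \cite{Siegl}. These four sections are independent of one another.

\section{Preliminaries}

Our notation for symmetric functions is that of \cite{EC2}. Put $[j]_q=1+q+\dots+q^{j-1}$ and $[\lambda]_q!=\prod_i[1]_q[2]_q\cdots[\lambda_i]_q$. The facts in this section are known; see \cite{KP,SW} for ladder swaps and \cite{BEPS,Hwang} for the noncommutative expansions. We prove them because the proofs are short and introduce both of our moves.

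\subsection{Posets}
A \emph{reverse Hessenberg function} is a weakly increasing $\bm:[n]\to\mathbb Z_{\geq0}$ with $\bm(i)<i$. The \emph{natural unit interval order} $P=P_\bm$ is given by $x\prec y$ if and only if $x\leq\bm(y)$. We write $x\sim y$, and call $x$ a \emph{neighbor} of $y$, if $x$ and $y$ are equal or incomparable. The symbols $<$, $\min$, $\max$ and the word ``smaller'' refer to the usual order on integers. We constantly use
\begin{equation}\label{eq:mono}
x\prec y\implies x<y,\qquad\qquad x'\leq x\prec y\leq y'\implies x'\prec y',
\end{equation}
and the immediate consequence
\begin{equation}\label{eq:mix}
(x\prec y\sim z\ \text{ or }\ x\sim y\prec z)\implies x<z.
\end{equation}

\subsection{$P$-Tableaux and Ladders}
A \emph{$P$-array} is a sequence of chains of $P$, drawn as top-justified columns that increase downward. It is a \emph{$P$-tableau} if it has partition shape and no entry is $\succ$ the entry directly to its right. It is \emph{standard} if it uses each element once. Thus standard $P$-arrays are the proper colorings of $\inc(P)$, with columns as color classes, and $\inv_P(T)$ denotes the number of inversions of the coloring $T$.

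The \emph{ladders} of a pair of chains $(V,W)$ are the components of the bipartite graph defined by $\sim$ on the disjoint union $V\sqcup W$. List all entries in weakly increasing order. By \eqref{eq:mono}, an edge that skipped an entry would create a triangle. So each ladder is a path of consecutive entries, alternating between $V$ and $W$, and entries of earlier ladders are $\prec$ entries of later ones.

A ladder of odd size is \emph{left-heavy} or \emph{right-heavy} (``unbalanced'' in \cite{Siegl}) according as its ends lie in $V$ or in $W$. To \emph{swap} an odd ladder is to move each of its entries to the other column. The result is a pair of chains with the same ladders. This is our first move.

A pair with no odd ladder is \emph{balanced}. Writing $v_i$ and $w_i$ for the $i$th smallest entries, this means that $|V|=|W|$ and $v_i\sim w_i$ in every \emph{row} $v_iw_i$.

\subsection{Noncommutative $P$-Symmetric Functions}
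Let $\mathcal R_P$ be the $\mathbb Q$-algebra generated by $u_1,\dots,u_n$ subject to
\begin{equation}
u_xu_z=u_zu_x\quad(x\prec z),\qquad u_zu_xu_y=u_yu_zu_x\quad(x\prec z,\ x\sim y\sim z).
\end{equation}
The \emph{weight} of a word $\bz$ is $u_\bz=u_{z_1}u_{z_2}\cdots$, and that of a chain $V$ is $u_V=\prod_{v\in V}u_v$. The weight $u_T$ of a $P$-array is the product of the weights of its columns from left to right.

Swaps preserve weight. Indeed, entries of different ladders commute. Within an odd ladder $b_0,\dots,b_{2j}$, each $u_{b_{2i+1}}$ commutes with the product $u_{b_{2i}}u_{b_{2i+2}}$ and with the other generators $u_{b_{2l}}$, hence with $u_{b_0}u_{b_2}\cdots u_{b_{2j}}$.

Let $e^P_j$ be the total weight of the $j$-element chains, and let $E(t)=\sum_je^P_jt^j$. Grouping pairs of chains into classes under swaps gives
\begin{equation}
E(s)E(t)=\sum_{(V,W)}(st)^{|W|}(s+t)^{|V|-|W|}u_Vu_W,
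\end{equation}
summed over the pairs with no right-heavy ladder. This is symmetric in $s$ and $t$, so the $e^P_j$ commute, and $e_j\mapsto e_j^P$ defines a homomorphism $f\mapsto f^P$ on symmetric functions. Comparing with $\prod_i(1+sx_i)(1+tx_i)=\sum_{a,b}(st)^a(s+t)^bm_{2^a1^b}$, we get
\begin{equation}\label{eq:twocol}
m^P_{2^a1^b}=\sum_{\substack{|V|=a+b,\ |W|=a\\ \text{no right-heavy ladder}}}u_Vu_W.
\end{equation}

Define a linear map $\eval_q$ by sending $u_\bz$ to $q^{\#\{i<j\,:\,z_i>z_j,\ z_i\sim z_j\}}$ if $\bz$ is a permutation of $[n]$, and to $0$ otherwise. It respects both relations, since $x<y<z$ in the second one by \eqref{eq:mix}. For a standard $P$-array, $\eval_q(u_T)=q^{\inv_P(T)}$. Hence $X_{\inc(P)}(\bx,q)=\eval_q(E(x_1)E(x_2)\cdots)$. The dual Cauchy identity gives $E(x_1)E(x_2)\cdots=\sum_\lambda m^P_\lambda e_\lambda(\bx)$, so
\begin{equation}\label{eq:eval}
c^P_\lambda(q)=\eval_q(m^P_\lambda).
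\end{equation}

\subsection{Powersum Words}
A nonempty word $\bz=z_1\cdots z_k$ is a \emph{powersum word} if, for each $i<k$, the letter $z_i$ is neither $\succ z_{i+1}$ nor $\prec$ all later letters. Put
\[
N(\bz)=\{x\in[n]: x\not\prec\min\bz\ \text{ and }\ x\not\succ z_1\}.
\]
Then $x\bz$ is a powersum word exactly when $\bz$ is one and $x\in N(\bz)$. By \eqref{eq:mono}, $N(\bz)$ is an interval of integers containing every neighbor of $z_1$. More precisely, if $x\in N(\bz)$ and $w\notin N(\bz)$, then
\begin{equation}\label{eq:N}
(w<x\ \text{ and }\ w\prec\min\bz)\qquad\text{or}\qquad(x<w\ \text{ and }\ z_1\prec w).
\end{equation}
For a chain $W$ and a powersum word $\bz$, call the entries of $W$ that lie in $N(\bz)$ \emph{hits}, and call $(W,\bz)$ \emph{free} if there are none. Our second move, the \emph{toggle}, is a form of the usual involution for Newton's identities.

\begin{lemma}\label{lem:toggle}
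Moving the smallest hit from $W$ to the front of $\bz$ is a bijection from the non-free pairs to the free pairs whose word has length at least $2$. It preserves $u_Wu_\bz$.
\end{lemma}
\begin{proof}
Let $w$ be the smallest hit of $(W,\bz)$. Larger entries of $W$ are $\succ w$, and smaller ones are $\prec\min(w\bz)$ by \eqref{eq:N}. So $(W\setminus\{w\},w\bz)$ is free. Conversely, if $(W',w\bz)$ is free, then each entry of $W'$ is $\succ w$ or $\prec\min(w\bz)$. So $W'\sqcup\{w\}$ is a chain whose smallest entry in $N(\bz)$ is $w$. The weight is unchanged because the entries of a chain commute.
\end{proof}

In the sum of $(-1)^{|\bz|-1}u_Wu_\bz$ over all pairs with $|W|+|\bz|=d$, the toggle cancels everything except the free pairs with $|\bz|=1$. These are the $d$-element chains with one element singled out, so the sum is $de^P_d$. Newton's identities $\sum_{k\geq1}(-1)^{k-1}e_{d-k}p_k=de_d$ determine the $p_k$ recursively, and therefore
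\begin{equation}\label{eq:p}
p^P_k=\sum_{\bz\text{ a powersum word},\ |\bz|=k}u_\bz.
\end{equation}

\section{Strong and Powerful $P$-Tableaux}

This section recalls the two families of tableaux and reproves the few basic facts about them, from \cite[Section 3]{Siegl}, that we need.

\begin{defin}
A $P$-tableau is \emph{strong} if no two adjacent columns have a right-heavy ladder. A \emph{powerful array} $A$ is a list of powersum words of lengths $\alpha_1,\dots,\alpha_l$, drawn as left-justified rows, such that
\begin{equation}\label{eq:pow}
A_{i,\min(t,\alpha_i)}\prec A_{j,t}\qquad\text{for all }i<j\text{ and }t\leq\alpha_j.
\end{equation}
Top-justifying its columns gives a $P$-array $\tab(A)$. The arrays $\tab(A)$ are the \emph{powerful} $P$-tableaux.
\end{defin}

\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}
\item A pair $(V,W)$ has no right-heavy ladder if and only if there is an injection $f:W\to V$ with $f(w)\sim w$ for all $w$.
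\item A $P$-array with no right-heavy ladder between adjacent columns is a $P$-tableau, hence a strong one.
\item If $A$ is a powerful array, then $\tab(A)$ is a $P$-tableau and determines $A$.
\item A $P$-tableau with at most two columns is strong if and only if it is powerful.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Such an injection keeps each entry in its ladder. Conversely, pair off consecutive entries of each ladder, starting with the smallest.

(2) By (1) the column lengths weakly decrease. If $v_i\succ w_i$ in adjacent columns, then $f$ would inject $\{w_1,\dots,w_i\}$ into $\{v_1,\dots,v_{i-1}\}$.

(3) Adjacent entries in a row of $\tab(A)$ are $A_{i,t}$ and $A_{j,t+1}$ for some $i\leq j$, and $A_{i,t}\preceq A_{j,t}\not\succ A_{j,t+1}$. The top row of $A$ is the prefix of the top row of $\tab(A)$ ending at the first letter that is $\prec$ all later letters. Remove it, top-justify, and repeat to recover $A$.

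(4) The rows of a powerful array supply the injection in (1). Conversely, the pairs formed in (1) and the leftover entries are the rows of a powerful array, because each leftover entry is the largest in its ladder.
\end{proof}

\section{Hikita Tableaux}

In this section we prove Theorems~\ref{thm:strong} and \ref{thm:inv}. We use Hikita's process in the form given in version 1 of \cite{Hikita}, as does \cite{Siegl}.

The process grows a standard Young tableau by inserting $x=1,\dots,n$ in turn. Before inserting $x$, \emph{mark} the columns that contain a neighbor of $x$, that is, an entry larger than $\bm(x)$. Then $x$ goes at the bottom of an unmarked column that either is the first column or directly follows a marked one. Record marked and unmarked columns by ones and zeros as $1^{b_0}0^{a_1}1^{b_1}\cdots0^{a_\ell}1^{b_\ell}00\cdots$, where $b_0\geq0$ and all other exponents are positive. Number the available columns $0,\dots,\ell$ from the left. The one numbered $k$ is chosen with probability
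\begin{equation}\label{eq:trans}
q^{a_1+\dots+a_k}\prod_{i=1}^k\frac{[\sigma_{i,k}-a_i]_q}{[\sigma_{i,k}]_q}\prod_{i=k+1}^{\ell}\frac{[\sigma_{k+1,i}-b_i]_q}{[\sigma_{k+1,i}]_q},
\qquad\text{where }\sigma_{i,j}=\sum_{t=i}^j(a_t+b_t).
\end{equation}
The possible outcomes of shape $\lambda$ form the set $\Hik(\bm,\lambda)$, and $\prob_\bm(T;q)$ is the product of the $n$ probabilities that lead to $T$.

\begin{theorem}[{\cite[Theorem 3]{Hikita}}]\label{thm:hikita}
With $|\bm|=\sum_i\bm(i)$ and $\lambda^\star=\sum_{i<j}\lambda_i\lambda_j$,
\[
\sum_{T\in\Hik(\bm,\lambda)}\prob_\bm(T;q)=q^{|\bm|-\lambda^\star}\frac{c^P_\lambda(q)}{[\lambda]_q!}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Every entry goes into an unmarked column, so the columns are chains. An entry $x$ outside the first column has a neighbor $f(x)<x$ in the preceding column, because that column was marked. If $x\prec x'$ share a column, then $f(x)<x\prec x'$, so $f(x)$ is not a neighbor of $x'$. Thus $f$ is injective, and the tableau is strong by Lemma~\ref{lem:basic}(1) and (2). The second assertion follows from Theorem~\ref{thm:hikita} at $q=1$.
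\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
Write $\prob_\bm(T;q)=q^{D}h_T(q)$, where $h_T$ collects the fractions in \eqref{eq:trans}. Each fraction is $[s]_q/[t]_q$ with $1\leq s\leq t$, so $0<h_T(\tau)\leq1$ for $\tau\geq0$.

The entry $x$ contributes to $D$ the number of unmarked columns to its left. Its smaller neighbors are pairwise incomparable, so they mark distinct columns. Summed over $x$, the number of columns to the left is $\binom n2-\lambda^\star$. The number of marked ones is the number of edges of $\inc(P)$ that are not inversions, namely $\binom n2-|\bm|-\inv_P(T)$. So $D=|\bm|-\lambda^\star+\inv_P(T)$, and Theorem~\ref{thm:hikita} gives the formula.
\end{proof}

\section{Greedy Partition Coefficients}

Among the partitions of $n$ that record the block sizes of a partition of $P$ into chains, one dominates all the others \cite{MMS}. This is the \emph{greedy partition} $\lambda^{gr}$. In particular, $i$ disjoint chains contain at most $g_i=\lambda^{gr}_1+\dots+\lambda^{gr}_i$ elements. As in \cite{Siegl}, this bound serves to forbid right-heavy ladders.

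\begin{proof}[Proof of Theorem~\ref{thm:greedy}]
Call a weak composition $\alpha$ of $n$ \emph{tight} if $\alpha_1+\dots+\alpha_i=g_i$ for all $i\notin S$. By hypothesis $\lambda'$ is tight. We expand $X^\circ$, the sum of the terms of $X=X_{\inc(P)}(\bx,q)$ with tight exponent, in two ways in the polynomials
\[
f_\mu=\bx^{\mu'}\prod_{j\in S}\left(1+x_{j+1}/x_j\right)^{\mu'_j-\mu'_{j+1}}.
\]
These are linearly independent, since the lexicographically leading monomial of $f_\mu$ is $\bx^{\mu'}$.

First, $X$ involves only those $m_\nu$ with $\nu\trianglelefteq\lambda^{gr}$, so by triangularity it involves only those $e_\mu$ with $\mu'\trianglelefteq\lambda^{gr}$. In the variables $x_1,\dots,x_i$, the degree of $e_j$ is $\min(i,j)$, and the degree of such an $e_\mu$ is $\mu'_1+\dots+\mu'_i\leq g_i$. Thus $e_\mu$ has tight terms only if $\mu'$ is tight. In that case they arise by choosing, in each factor $e_j$, a monomial that attains the degree $\min(i,j)$ for all $i\notin S$. The choices are $x_1\cdots x_j$ and, if $j\in S$, also $x_1\cdots x_{j-1}x_{j+1}$. Hence
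\[
X^\circ=\sum_{\mu'\text{ tight}}c^P_\mu(q)f_\mu.
\]

Second, group the standard $P$-arrays with tight column lengths into classes under swaps in the disjoint pairs of columns $(j,j+1)$, $j\in S$. Each class has a unique member $T$ with no right-heavy ladder in these pairs. For $i\notin S$, the columns $i$ and $i+1$ of $T$ have no right-heavy ladder either, since swapping it would put $g_i+1$ elements into $i$ chains. By Lemma~\ref{lem:basic}(2), $T$ is a strong $P$-tableau, say of shape $\mu$. It has $\mu'_j-\mu'_{j+1}$ odd ladders in columns $j$ and $j+1$. Swaps preserve weight, hence inversions, so the class of $T$ contributes $q^{\inv_P(T)}f_\mu$ to $X^\circ$. Now compare coefficients of $f_\lambda$.
\end{proof}

\section{Positivity for $\lambda=(k,2^a)$}

In this section we prove Theorem~\ref{thm:k2} in its noncommutative form, so entries may repeat. We begin with the tableaux of \cite[Definitions 6.1 and 6.2]{Siegl}.

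\begin{defin}\label{def:K}
A word $vw$ with $v\sim w$ \emph{strictly slots into} a powersum word $\by=y_1\cdots y_k$ in each of the following cases.
\begin{enumerate}
\item[(S1)] $w\prec\min\by$, $v\sim y_1$, and $vy_2\cdots y_k$ is a powersum word.
\item[(S2)] For some $j<k$ we have $y_1\prec\dots\prec y_j\prec w$, $\ y_j\prec v$, and $y_{j+1}\not\prec w$.
\item[(S3)] For some $j<k$ we have $y_1\prec\dots\prec y_j\prec w$, $\ y_j\sim v$, and $y_{j+1}\not\prec v$.
\end{enumerate}
A powerful $P$-tableau $\tab(A)$ of shape $(k,2^a)$ is \emph{non-slotting} unless $k\geq3$ and the row of $A$ directly below the row of length $k$ strictly slots into that row. We denote the non-slotting $P$-tableaux by $\K_P(k,2^a)$ and the standard ones by $\SK_P(k,2^a)$.
\end{defin}

\begin{theorem}\label{thm:nc}
Every strong $P$-tableau of shape $(k,2^a)$ lies in $\K_P(k,2^a)$, and in $\mathcal R_P$,
\[
m^P_{(k,2^a)}=\sum_{T\in\K_P(k,2^a)}u_T.
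\]
\end{theorem}

Theorem~\ref{thm:k2} follows by \eqref{eq:eval}. For $k\leq2$, Theorem~\ref{thm:nc} is \eqref{eq:twocol} together with Lemma~\ref{lem:basic}(4). From now on, let $k\geq3$.

\subsection{The Double Count}

\begin{defin}
A \emph{triple} $(V,W,\bz)$ consists of two chains and a powersum word. It has weight $u_Vu_Wu_\bz$ and size $|V|+|W|+|\bz|$. Ladders and swaps refer to $(V,W)$, while hits, freeness and the toggle refer to $(W,\bz)$. A ladder is \emph{active} if it meets $N(\bz)$ and no earlier ladder contains a hit. A triple is \emph{admissible} if all its odd ladders are active. It is \emph{reduced} if it is admissible and free, and some odd ladder contains a neighbor of $z_1$.
\end{defin}

\begin{lemma}\label{lem:moves}\leavevmode
\begin{enumerate}
\item Swapping the last odd ladder preserves admissibility.
\item The toggle and its inverse preserve admissibility.
\item In an admissible triple, every right-heavy ladder contains a hit.
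\end{enumerate}
\end{lemma}
\begin{proof}
(1) The swap changes no ladder as a set, and it changes hits only inside the last odd ladder.

(2) Let $w$ be the smallest hit of $(V,W,\bz)$, and compare this triple with the free triple $(V,W\setminus\{w\},w\bz)$. The ladder of $w$ is active in the first. Each piece into which it breaks contains a neighbor of $w$, and so is active in the second. All other ladders are common to both triples. The later ones are active in neither, since they follow the hit $w$ and miss $N(w\bz)$. An earlier one is active in both or in neither, since for $x\prec w$ each of the conditions $x\in N(\bz)$ and $x\in N(w\bz)$ says that $x\not\prec\min\bz$.

(3) The ladder meets $N(\bz)$. If it has no hit, it contains consecutive entries $w,v,w'$ with $v\in N(\bz)$ and $w,w'\in W\setminus N(\bz)$. By \eqref{eq:N}, $v\sim w\prec z_1\prec w'\sim v$. Then \eqref{eq:mix} gives $v<z_1<v$, which is absurd.
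\end{proof}

\begin{lemma}\label{lem:count}
The total weight of the reduced triples of size $k+2a$ with $|W|=a$ is $m^P_{(k,2^a)}$.
\end{lemma}
\begin{proof}
Fix the size $d=k+2a$. Among the admissible triples of size $d$ with $|W|=i$, let $F_i$ be the total weight of the free ones. Let $L_i$ and $R_i$ be the total weights of those whose last odd ladder is left-heavy and right-heavy, respectively. All three vanish for $i<0$. By Lemma~\ref{lem:moves}(1), $R_i=L_{i-1}$.

We add up the admissible triples with $|W|=a$ in two ways. Those with no odd ladder contribute $m^P_{2^a}p^P_k$ by \eqref{eq:twocol} and \eqref{eq:p}, and the others contribute $L_a+L_{a-1}$. On the other hand, the free ones contribute $F_a$, and the toggle shows that the others contribute $F_{a-1}$. Here the length restriction in Lemma~\ref{lem:toggle} loses nothing. A letter has at most two neighbors in $V$, so a free admissible triple with $|\bz|=1$ has at most two odd ladders, and if $|W|=a-1$ its size is at most $2a+1<d$. Therefore
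\begin{equation}
(F_a-L_a)+(F_{a-1}-L_{a-1})=m^P_{2^a}\,p^P_k=m^P_{(k,2^a)}+m^P_{(k+2,2^{a-1})},
\end{equation}
where the last term is absent if $a=0$. Induction on $a$, with $d$ fixed, gives
\[
m^P_{(k,2^a)}=F_a-L_a=F_a-R_{a+1}.
\]

It remains to subtract. By Lemma~\ref{lem:moves}(3), the last odd ladder of an admissible triple is right-heavy exactly when there is a hit and the smallest hit lies in a right-heavy ladder. So the toggle carries the triples counted by $R_{a+1}$ onto those triples $(V,W,\bz)$ counted by $F_a$ for which $|\bz|\geq2$ and $z_1$ lies in a right-heavy ladder of $(V,W\cup\{z_1\})$. The odd ladders of a free admissible triple are all left-heavy, so the last condition says that $z_1$ has no neighbor in any of them. Finally, a triple counted by $F_a$ with $|\bz|=1$ is reduced, since $|V|>|W|$ forces an odd ladder, which meets $N(z_1)$. Thus exactly the reduced triples remain.
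\end{proof}

\subsection{From Reduced Triples to Tableaux}
We now describe reduced triples and non-slotting tableaux by the same kind of data. For a powersum word $\by$ of length $k$, let $r=r(\by)$ be the first index with $y_r\sim y_{r+1}$. It exists because $y_{k-1}\sim y_k$, and we have $y_1\prec\dots\prec y_r$. Consider three conditions on a row $vw$:
\begin{align}
&v\prec y_1&&\text{and}&&w\prec y_2,\dots,y_k;\label{eq:A}\\
&y_r\prec v&&\text{and}&&y_{r+1}\prec w;\label{eq:B}\\
&\min(y_r,y_{r+1})\prec v&&\text{and}&&\max(y_r,y_{r+1})\prec w.\label{eq:C}
\end{align}

\begin{lemma}\label{lem:reduced}
The triples in Lemma~\ref{lem:count} correspond bijectively to the pairs $(\by,B)$, where $\by$ is a powersum word of length $k$, and $B=(V',W)$ is a balanced pair with $a$ rows, each satisfying \eqref{eq:A} or \eqref{eq:B}. The triple corresponding to $(\by,B)$ is
\[
(V'\cup\{y_1,\dots,y_r\},\ W,\ y_{r+1}\cdots y_k).
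\]
\end{lemma}
\begin{proof}
In a free triple the interval $N(\bz)$ avoids $W$. Since ladders alternate between $V$ and $W$, each has at most one entry in $N(\bz)$, and that entry lies in $V$.

Given a reduced triple, let $y_1\prec\dots\prec y_r$ be these entries for the odd ladders. The odd ladders are left-heavy, so deleting the $y_i$ leaves a balanced pair $B$. Some $y_i$ is a neighbor of $z_1$, and $y_i\leq y_r\not\succ z_1$, so $y_r\sim z_1$. Hence $\by=y_1\cdots y_r\bz$ is a powersum word of length $k$ with $r(\by)=r$. For a row $vw$ of $B$, \eqref{eq:N} gives either $w<y_1$ and $w\prec\min\bz$, or $y_r<w$ and $z_1\prec w$. As $v$ is comparable to every $y_i$, \eqref{eq:mix} forces $v\prec y_1$ in the first case and $y_r\prec v$ in the second. So the row satisfies \eqref{eq:A} or \eqref{eq:B}.

Conversely, $(\by,B)$ gives a free triple with $y_1,\dots,y_r\in N(\bz)$. Each row of $B$ lies within one ladder, so the odd ladders are exactly those containing some $y_i$ with $i\leq r$. The triple is therefore reduced, and the construction above returns $(\by,B)$.
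\end{proof}

\begin{lemma}\label{lem:slot}
Suppose $v\sim w$, $y_1\prec v$ and $y_2\prec w$. Then $vw$ does not strictly slot into $\by$ if and only if $r=1$ or \eqref{eq:C} holds.
\end{lemma}
\begin{proof}
The hypotheses exclude (S1), and they exclude (S2) and (S3) for $j=1$. The latter two conditions require $j\leq r$, so we may assume $r\geq2$.

Suppose $y_r\not\prec w$, so that \eqref{eq:C} fails. Take the largest $j<r$ with $y_j\prec w$. Then $y_j<v$ by \eqref{eq:mix}, and (S2) or (S3) holds according as $y_j\prec v$ or $y_j\sim v$.

Suppose $y_r\prec w$. Then $y_r<v$, so $y_j\prec v$ and $y_{j+1}\prec w$ for $j<r$, and only $j=r$ matters. If $y_r\prec v$, then not slotting means $y_{r+1}\prec w$. If $y_r\sim v$, it means $y_{r+1}\prec v$, which forces $y_{r+1}<y_r$. In both cases this is equivalent to \eqref{eq:C}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nc}]
By \eqref{eq:pow} and Lemma~\ref{lem:basic}(3), a powerful $P$-tableau of shape $(k,2^a)$ amounts to a powersum word $\by$ of length $k$ and a balanced pair $B$ with $a$ rows. Each row of $B$ either satisfies \eqref{eq:A} and sits above $\by$, or satisfies $y_1\prec v$, $y_2\prec w$ and sits below $\by$. The tableau has weight $u_{y_1}u_Bu_{y_2}\cdots u_{y_k}$, whereas the triple in Lemma~\ref{lem:reduced} has weight $u_{y_1}\cdots u_{y_r}u_Bu_{y_{r+1}}\cdots u_{y_k}$. By Lemma~\ref{lem:count}, it suffices to match non-slotting tableaux with reduced triples for each fixed $\by$. If $r=1$, all these tableaux are non-slotting by Lemma~\ref{lem:slot}, and the conditions on $B$ and the weights coincide.

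Let $r\geq2$. Condition \eqref{eq:C} implies $y_1\prec v$ and $y_2\prec w$, and it passes from a row to all later rows. By Lemma~\ref{lem:slot}, the non-slotting tableaux thus correspond to those $B$ whose rows all satisfy \eqref{eq:A} or \eqref{eq:C}. On either side, split $B$ into the part $B^-$ satisfying \eqref{eq:A} and the rest $B^+$. All entries of $B^-$ are $\prec y_2$, and all entries of $B^+$ exceed $y_r$ by \eqref{eq:mix}. Hence $B^-$ and $B^+$ may be chosen independently, and $u_B=u_{B^-}u_{B^+}$. Moreover $u_{B^-}$ commutes with $u_{y_2},\dots,u_{y_r}$, and $u_{B^+}$ commutes with $u_{y_j}$ for $j<r$. So we need only show that
\begin{equation}
\sum_{B^+\text{ satisfying \eqref{eq:B}}}u_{y_r}u_{B^+}=\sum_{B^+\text{ satisfying \eqref{eq:C}}}u_{B^+}u_{y_r},
\end{equation}
where $B^+$ has a fixed number of rows. If $y_r\leq y_{r+1}$, the two conditions agree, and $y_r$ is $\prec$ every entry of $B^+$. If $y_r>y_{r+1}$, both conditions say that all entries of $B^+$ are $\succ y_{r+1}$ and that $y_r$ can be placed on top of a column: the left column in \eqref{eq:B}, the right column in \eqref{eq:C}. Once placed, $y_r$ is the smallest entry and lies in the only odd ladder. Swapping that ladder matches the terms of the two sums.

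Finally, let $T$ be strong. Its first two columns $(V,W)$ have equal length, so they are balanced. In the rest $\bz$ of its top row, consecutive letters are neighbors, so $\bz$ is a powersum word. Also $z_1$ has a neighbor in $W$, so there is a hit. Append $\bz$ to the row of $(V,W)$ containing the smallest hit. By \eqref{eq:N}, this gives a powerful array $A$ with $\tab(A)=T$. Its long row has $r=1$, so $T$ is non-slotting.
\end{proof}

\begin{exmp}
Let $\inc(P)$ be the path on $[5]$ and let $\lambda=(3,2)$. The pairs $(\by,B)$ of Lemma~\ref{lem:reduced} and their evaluations are as follows.
\[
\begin{array}{c|ccccccc}
\by&123&345&123&354&132&321&543\\
B&45&12&54&12&54&54&21\\ \hline
\eval_q&q&q&q^2&q^2&q^2&q^3&q^3
\end{array}
\]
The total $2q+3q^2+2q^3$ agrees with \eqref{eq:SW} below. Only $\by=132$ has $r\geq2$. Its triple is $(\{1,3,5\},\{4\},2)$, and swapping the ladder $3,4,5$ gives the non-slotting tableau with rows $132$ and $45$.
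\end{exmp}

\section{Positivity for the Path Graph}

Let $\inc(P)$ be the path, so that $x\prec y$ means $y-x\geq2$. Shareshian--Wachs \cite[Theorem C.4]{SW} proved that
\begin{equation}\label{eq:SW}
X_{\inc(P)}(\bx,q)=\sum_{(\alpha_1,\dots,\alpha_l)\,\vDash\,n}[\alpha_l]_q\prod_{i<l}\bigl(q[\alpha_i-1]_q\bigr)\;e_{\alpha_1}\cdots e_{\alpha_l}.
\end{equation}
Like \cite{Siegl}, we match each summand with the standard powerful arrays whose row lengths are $\alpha$. This suffices by Lemma~\ref{lem:basic}(3).

\begin{proof}[Proof of Theorem~\ref{thm:path}]
Suppose the letters of a powersum word $\bz$ form an interval $[b,c]$. The new letters in $N(\bz)$ can only be $b-1$ and, if $z_1=c$, also $c+1$. By induction on length, the powersum words without repeated letters are the words
\[
b,\ b+1,\ \dots,\ b+r-2,\ c,\ c-1,\ \dots,\ b+r-1.
\]
There is one for each interval and each position $r$ of the maximum, and it has $|\bz|-r$ inversions.

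The rows of a standard powerful array are therefore intervals. They occur in increasing order because the first column increases, so $\alpha$ determines them as sets. The only neighbors in different rows are the maximum of a row $i$, say in column $r$, and the minimum of row $i+1$, say in column $t$. Condition \eqref{eq:pow} thus reduces to $r\neq\min(t,\alpha_i)$, and the two entries form an inversion exactly when $r>t$.

Choose the rows from the bottom up. The last row contributes $[\alpha_l]_q$. Whatever the value of $t$, a row $i<l$ contributes
\[
\sum_{1\leq r<\min(t,\alpha_i)}q^{\alpha_i-r}+\sum_{t<r\leq\alpha_i}q^{\alpha_i-r+1}=q[\alpha_i-1]_q.
\]
The product of these contributions is the coefficient in \eqref{eq:SW}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BEPS}
J.~Blasiak, H.~Eriksson, P.~Pylyavskyy, and I.~Siegl.
Noncommutative Schur functions for posets. arXiv:2211.03967.

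\bibitem{Gasharov}
V.~Gasharov.
Incomparability graphs of $(3+1)$-free posets are $s$-positive. \emph{Discrete Math.}, 157:193--197, 1996.

\bibitem{Hikita}
T.~Hikita.
A proof of the Stanley--Stembridge conjecture. arXiv:2410.12758v1, 2024.

\bibitem{Hwang}
B.-H.~Hwang.
Chromatic quasisymmetric functions and noncommutative $P$-symmetric functions. \emph{Trans. Amer. Math. Soc.}, 377, 2024. arXiv:2208.09857.

\bibitem{KP}
D.~Kim and P.~Pylyavskyy.
Robinson--Schensted correspondence for unit interval orders. arXiv:2003.12123.

\bibitem{MMS}
J.~P.~Matherne, A.~H.~Morales, and J.~Selover.
The Newton polytope and Lorentzian property of chromatic symmetric functions. \emph{Selecta Math. (N.S.)}, 30, 2024.

\bibitem{OpenAI}
OpenAI.
Elementary positivity of chromatic quasisymmetric functions. Preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{SW}
J.~Shareshian and M.~L.~Wachs.
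Chromatic quasisymmetric functions. \emph{Adv. Math.}, 295:497--551, 2016.

\bibitem{Siegl}
I.~Siegl.
Toward lower bounds for chromatic symmetric functions in the elementary basis. arXiv:2509.02841.

\bibitem{Stanley}
R.~P.~Stanley.
A symmetric function generalization of the chromatic polynomial of a graph. \emph{Adv. Math.}, 111:166--194, 1995.

\bibitem{EC2}
R.~P.~Stanley.
\emph{Enumerative Combinatorics, Volume 2}. Cambridge University Press, 1999.

\bibitem{SS}
R.~P.~Stanley and J.~R.~Stembridge.
On immanants of Jacobi--Trudi matrices and permutations with restricted position. \emph{J. Combin. Theory Ser. A}, 62:261--279, 1993.

\end{thebibliography}

\end{document}
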